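\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Remarks on Notation and Conventions}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sI}{\mathcal I}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sR}{\mathcal R}
\newcommand{\sT}{\mathcal T}
\newcommand{\al}{\alpha}
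\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\textup{env}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\nor}[1]{\left\Vert #1\right\Vert}
\newcommand{\tsp}{A_{\textup{nd}}\times_\al^t\sT_n^+}

\begin{document}

\title[Semicrossed products twisted by Cuntz families]
{The $\ca$-envelope of a semicrossed product twisted by a Cuntz family}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\it Mathematics Subject Classification.} 46L07, 47L55, 47L65}
\thanks{{\it Key words and phrases:} $\ca$-envelope, semicrossed product,
twisted crossed product, full corner.}

\begin{abstract}
Let $\al$ be a $*$-endomorphism of a unital $\ca$-algebra $A$, with direct limit
system $(B,\be)$. A theorem of Kakariadis and Peters states that the
$\ca$-envelope of the twisted semicrossed product $\tsp$ is a full corner of
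$B\rtimes_\be\sO_n$. We compute this envelope for every $\al$ and $n$ by a short
argument, based on one dilation and the Schwarz inequality. It is always a full
corner of an explicit subalgebra of $B\rtimes_\be\sO_n$. It is the corner
proposed by Kakariadis and Peters exactly when $n=1$ or the image of $1_A$ is full
in $B$, and so in particular when $\al$ is unital or $A$ is simple.

With no such hypothesis their statement is false. For each $n\geq 2$ we give a
commutative system whose envelope is not isomorphic to a corner of any twisted
crossed product by an automorphism.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a unital $\ca$-algebra and let $\al$ be a $*$-endomorphism of $A$,
which need be neither injective nor unital. The operator algebra $\tsp$ of
Kakariadis and Peters \cite{KP} is universal for the operators $\pi(a)\otimes I$
and $S\otimes T_i$, where $\pi$ is a unital representation of $A$, $S$ is an
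isometry with
\[
S\pi(a)=\pi(\al(a))S \quad\text{for all } a\in A,
\]
and $T_1,\dots,T_n$ are isometries with orthogonal ranges. The invertible
counterpart of these relations is Cuntz's twisted crossed product
$B\rtimes_\be\sO_n$ \cite{Cun81} of the direct limit system $(B,\be)$. Write $p$
for the image of $1_A$ in $B$. The main result of \cite{KP}, Theorem 3.22, asserts
that $\cenv(\tsp)$ is a full corner of $B\rtimes_\be\sO_n$, and its proof names
the corner as $p(B\rtimes_\be\sO_n)p$. It is modeled on Stacey's description of
the crossed product by an endomorphism \cite{Sta93}. For a single isometry, results
of this form are in \cite{Kak11} and \cite[Theorem 2.17]{KP}, and over Ore
semigroups in \cite{DFK}.

The aim of this paper is a simpler proof. The theorem cannot be proved in its
printed generality, because it is false for some non-unital $\al$ when $n\geq2$.
We prove the following instead. Let $J$ be the ideal of $B$ generated by $p$.
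\begin{enumerate}
\item For all $\al$ and $n$, the envelope is the full corner $p\sD_Jp$, where
$\sD_J$ is the subalgebra of $B\rtimes_\be\sO_n$ obtained by taking coefficients
in $J$ (Theorem \ref{T:main}).
\item This corner equals $p(B\rtimes_\be\sO_n)p$ if and only if $n=1$ or $J=B$
(Theorem \ref{T:main} and Proposition \ref{P:sharp}). Thus we obtain the
identification of \cite{KP} in every case in which it is true.
\item For the forward shift on the convergent sequences and $n\geq2$, no other
projection, automorphic system or isomorphism can rescue the statement
(Example \ref{E:shift}).
\end{enumerate}

The argument in \cite{KP} first divides by the radical of $\al$. It then treats a
larger algebra $A\times_\al^t\sT_n^+$ by means of maximal dilations \cite{DrMc05},
and descends to $\tsp$ by weighting the generators. The proof given here works in
the corner from the outset. The isometries $v_i$ that generate it together with $A$
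satisfy $\sum_i v_iv_i^*=\al(1)$. Since $\al(1)$ belongs to the non-selfadjoint
algebra, the Schwarz inequality gives the universal property of the envelope
directly. No reduction to injective systems is needed, and neither are maximal
dilations, gauge actions, $\ca$-correspondences or the existence theorem for
$\ca$-envelopes. The envelope of the larger algebra follows by adjoining a unit
(Corollary \ref{C:deg}). The same observation removes the hypothesis $\al(1)=1$
from \cite[Theorem 3.13]{KP} (Corollary \ref{C:sta}).

Both of our tools have a history. Lemma \ref{L:env} adapts Arveson's theorem that
isometries, together with the sum of their range projections, form a hyperrigid
set \cite[Theorem 3.3]{Ar11}. Its case $\sum_i v_iv_i^*=1$ corresponds to
\cite[Proposition 3.11]{KP}, and multiplicative domains are used in a similar way
for tensor algebras in \cite{KR, Kim}. The dilation in Proposition \ref{P:embed} is
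the usual direct limit construction \cite{Sta93, Lac00}, which is also behind
\cite[Theorem 3.19]{KP}. The condition $J=B$ is akin to the absence of sources
required in Kumjian's theorem on products of graphs; see Morgan \cite{Mor} for that
theorem and its extension to correspondences. We know of no earlier record of
items (2) and (3).

Section \ref{S:con} contains the envelope lemma and the constructions.
Section \ref{S:main} contains the main theorem and its consequences, and ends with
the counterexample.

\begin{notation}
Throughout, $1\leq n<\infty$, ideals are closed and two-sided, and tensor products
are spatial. A \emph{Toeplitz-Cuntz family} consists of $n$ isometries with
orthogonal ranges; it is a \emph{Cuntz family} if the ranges span the space. The
universal Cuntz family $s_1,\dots,s_n$ generates $\sO_n$ \cite{Cun77}, and
$\sO_1=\mathrm{C}(\bbT)$. For a word $\mu=i_1\cdots i_k$ in $\bbF_n^+$ we put
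$|\mu|=k$ and $s_\mu=s_{i_1}\cdots s_{i_k}$, and likewise for other families. A
projection $p$ in a $\ca$-algebra $\sD$, or its corner $p\sD p$, is \emph{full} if
$p$ generates $\sD$ as an ideal. All references to \cite{KP} are to its arXiv
version, and no result of that paper is used in our proofs.
\end{notation}

\section{Operator Algebras and Constructions}\label{S:con}

\subsection{The $\ca$-envelope}

A \emph{$\ca$-cover} of an operator algebra $\sA$ is a completely isometric
homomorphism $\iota$ of $\sA$ into a $\ca$-algebra $\sE$ that is generated by
$\iota(\sA)$. A $\ca$-algebra $\sC\supseteq\sA$ generated by $\sA$ is the
\emph{$\ca$-envelope} of $\sA$ if, for every cover $(\sE,\iota)$, the map
$\iota^{-1}$ extends to a $*$-homomorphism of $\sE$ onto $\sC$.

We use two classical facts; see \cite[Chapters 3 and 7]{Pau02}.
\begin{itemize}
\item (Arveson \cite{Ar69}) A unital complete contraction from a unital subspace
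of a $\ca$-algebra $\sE$ into $\sB(H)$ extends to a unital completely positive map
$\phi\colon\sE\to\sB(H)$.
\item (Choi \cite{Cho74}) Such a map satisfies the Schwarz inequality
$\phi(x)^*\phi(x)\leq\phi(x^*x)$. The elements $x$ for which equality holds at both
$x$ and $x^*$ form a $\ca$-subalgebra, the \emph{multiplicative domain}, on which
$\phi$ is a $*$-homomorphism.
\end{itemize}

\begin{lemma}\label{L:env}
Let $\sC$ be a unital $\ca$-algebra generated by a $\ca$-subalgebra $A_0\ni1$ and
isometries $v_1,\dots,v_n$. Suppose that $e=\sum_i v_iv_i^*$ is a projection in
$A_0$. Then $\sC$ is the $\ca$-envelope of the closed algebra $\sA$ generated by
$A_0$ and the $v_i$.
\end{lemma}

\begin{proof}
Let $\sC\subseteq\sB(H)$ unitally, and let $(\sE,\iota)$ be a cover of $\sA$. The
contractive idempotents $\iota(1)$ and $\iota(e)$ are projections, and the first is
therefore the unit of $\sE$. Extend $\iota^{-1}$ to a unital completely positive
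map $\phi\colon\sE\to\sB(H)$.

If $x\in\sE$ is a contraction and $\phi(x)$ is an isometry, then
\[
1=\phi(x)^*\phi(x)\leq\phi(x^*x)\leq1,
\]
so the Schwarz inequality is an equality at $x$. This applies to $\iota(u)$ and
$\iota(u)^*$ for every unitary $u\in A_0$, and to $x_i=\iota(v_i)$. Moreover the row
$[x_1\ \cdots\ x_n]$ is a contraction and $\iota(e)x_i=x_i$, so
$\sum_i x_ix_i^*\leq\iota(e)$. Hence
\[
e=\sum_i\phi(x_i)\phi(x_i)^*\leq\sum_i\phi(x_ix_i^*)\leq\phi(\iota(e))=e,
\]
which forces equality at every $x_i^*$ as well. The elements $\iota(u)$ and $x_i$
thus lie in the multiplicative domain. They generate $\sE$, so $\phi$ is a
$*$-homomorphism onto $\sC$.
\end{proof}

\subsection{Direct Limits}\label{Ss:limit}

Let $B$ be the direct limit of $A\xrightarrow{\al}A\xrightarrow{\al}\cdots$, and
let $[a,k]\in B$ be the image of $a\in A$ from stage $k\geq0$. These elements form a
dense $*$-subalgebra, with
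\[
[a,k]=[\al(a),k+1],\qquad \nor{[a,k]}=\lim_m\nor{\al^m(a)}.
\]
The formula $\be[a,k]=[\al(a),k]$ defines an automorphism of $B$. We put
\[
j(a)=[a,0],\qquad p=j(1),\qquad J=\overline{\spn}\,BpB.
\]
Then $\be\circ j=j\circ\al$ and $[a,k]=\be^{-k}(j(a))$. Also $\be(p)\leq p$, so
$\be(J)\subseteq J$, and the projections $\be^{-k}(p)$ form an approximate unit of
$B$.

The kernel of $j$ is the radical $\sR_\al=\{a:\lim_m\al^m(a)=0\}$, so $(B,\be)$ is
the system written $((A/\sR_\al)_\infty,(\dot\al)_\infty)$ in \cite{KP}. We assume
that $\al^k(1)\neq0$ for all $k$; otherwise $B$ and $\tsp$ are both zero.

\subsection{The Twisted Crossed Product}\label{Ss:twisted}

In this subsection $\be$ may be any automorphism of any $\ca$-algebra $B$. Let $U$
be the canonical unitary multiplier of $B\rtimes_\be\bbZ$, so that
$UbU^*=\be(b)$. We identify $b\in B$ with
$b\otimes1\in(B\rtimes_\be\bbZ)\otimes\sO_n$. The multipliers $w_i=U\otimes s_i$
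form a Cuntz family, and
\begin{equation}\label{eq:w}
w_ib=\be(b)w_i \quad\text{for all } b\in B.
\end{equation}
The \emph{twisted crossed product} $B\rtimes_\be\sO_n$ is the $\ca$-algebra
generated by the elements $b$ and $bw_i$, for $b\in B$ and $1\leq i\leq n$.

For an ideal $I$ of $B$ define
\[
\sD_I=\overline{\spn}\{w_\mu bw_\nu^*: b\in I,\ \mu,\nu\in\bbF_n^+\}.
\]
This is a $\ca$-algebra. Indeed, $w_\nu^*w_\sigma=0$ unless one of $\nu,\sigma$
extends the other. If $\sigma=\nu\lambda$, then
\[
(w_\mu bw_\nu^*)(w_\sigma cw_\tau^*)=w_{\mu\lambda}\,\be^{-|\lambda|}(b)c\,w_\tau^*,
\]
and the other case follows by taking adjoints. Every element of $B$ is a product of
two elements of $B$, so \eqref{eq:w} shows that $\sD_B=B\rtimes_\be\sO_n$.

\section{The Twisted Semicrossed Product}\label{S:main}

\subsection{The Semicrossed Product $\tsp$}\label{Ss:tsp}

A \emph{triple} $(\pi,S,\{T_i\})$ consists of a $*$-representation $\pi$ of $A$ on
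a Hilbert space $H$, an isometry $S$ on $H$ with $S\pi(a)=\pi(\al(a))S$ for all
$a\in A$, and a Toeplitz-Cuntz family $\{T_i\}$ on a Hilbert space $K$. Finite sums
$F=\sum_\mu a_\mu\otimes\de_\mu$, with $a_\mu\in A$, are multiplied by the rule
$(a\otimes\de_\mu)(c\otimes\de_\nu)=a\al^{|\mu|}(c)\otimes\de_{\mu\nu}$. Each triple
represents this algebra on $H\otimes K$ by
\[
\rho(F)=\sum_\mu\pi(a_\mu)S^{|\mu|}\otimes T_\mu .
\]

\begin{definition}[{\cite[Definition 3.21]{KP}}]
The operator algebra $\tsp$ is the Hausdorff completion of the algebra of finite
sums in the matrix seminorms $\nor{F}=\sup\nor{\rho(F)}$. Here $F$ is a matrix of
finite sums, and the supremum is over the triples with $\pi$ unital.
\end{definition}

Let $(B,\be)$ be the direct limit system and put $v_\mu=w_\mu p$. By \eqref{eq:w}
and $\be(p)\leq p$ we have $v_\mu=pv_\mu$. Hence the $v_\mu$ lie in the corner
$p(B\rtimes_\be\sO_n)p$, and $v_\mu v_\nu=v_{\mu\nu}$. Moreover
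\begin{equation}\label{eq:v}
v_ij(a)=j(\al(a))v_i,\qquad v_i^*v_i=p,\qquad \sum_i v_iv_i^*=j(\al(1)).
\end{equation}

\begin{proposition}\label{P:embed}
The map $\Phi(F)=\sum_\mu j(a_\mu)v_\mu$ extends to a completely isometric
isomorphism of $\tsp$ onto the closed algebra generated by $j(A)$ and the $v_i$.
\end{proposition}

\begin{proof}
By \eqref{eq:v}, $\Phi$ is a homomorphism onto the algebra generated by $j(A)$ and
the $v_i$. Let $F$ be a matrix of finite sums; we show that
$\nor{\Phi(F)}=\nor{F}$.

Represent $B\rtimes_\be\bbZ$ faithfully and non-degenerately on $H_0$, and $\sO_n$
faithfully on $K$. The subspace $H=pH_0$ is invariant for $U$, since $Up=pUp$.
Restricting $j$ and $U$ to $H$, and taking $T_i=s_i$, gives a triple with $\pi$
unital for which $\rho(F)$ is the restriction of $\Phi(F)=p\Phi(F)p$ to the range
of $p$. Thus $\nor{\Phi(F)}\leq\nor{F}$.

Conversely, let $(\pi,S,\{T_i\})$ be any triple with $\pi$ unital. Form the direct
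limit Hilbert space of $H\xrightarrow{S}H\xrightarrow{S}\cdots$. In it
$[\xi,k]=[S\xi,k+1]$, and we identify $H$ with stage $0$. Put
\[
\Pi([a,k])[\xi,k]=[\pi(a)\xi,k],\qquad W[\xi,k]=[S\xi,k].
\]
Finitely many elements and vectors can always be written at a common stage, and the
relation $S\pi(a)=\pi(\al(a))S$ says that the first formula is unchanged on passing
from $k$ to $k+1$. Passing to later stages also gives
$\nor{\Pi([a,k])}\leq\lim_m\nor{\al^m(a)}=\nor{[a,k]}$. So $\Pi$ extends to a
non-degenerate $*$-representation of $B$. The isometry $W$ is unitary because
$W[\xi,k+1]=[\xi,k]$, and $W\Pi(b)=\Pi(\be(b))W$. On $H$, the operators $\Pi(j(a))$
and $W$ restrict to $\pi(a)$ and $S$.

Next, let $L$ be an infinite dimensional Hilbert space with $\dim L\geq\dim K$. The
orthogonal complement of $\sum_i T_iK$ in $K\oplus L$ has dimension $\dim L$, so it
is the orthogonal sum of $n$ isometric copies of $L$. Mapping $L$ onto the $i$-th
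copy extends $T_i$ to an isometry of $K\oplus L$. These extensions form a Cuntz
family, and so define a representation $\tau$ of $\sO_n$.

The representation $(\Pi\rtimes W)\otimes\tau$ of $(B\rtimes_\be\bbZ)\otimes\sO_n$
sends $\Phi(F)$ to an operator that restricts to $\rho(F)$ on (the appropriate
direct sum of copies of) $H\otimes K$. Therefore $\nor{\rho(F)}\leq\nor{\Phi(F)}$.
\end{proof}

\subsection{The $\ca$-envelope as a Full Corner}

From now on we identify $\tsp$ with its image under $\Phi$.

\begin{theorem}\label{T:main}
Let $\al$ be a $*$-endomorphism of a unital $\ca$-algebra $A$.
\begin{enumerate}
\item The $\ca$-envelope of $\tsp$ is the full corner $p\sD_Jp$ of $\sD_J$.
\item If $J=B$ or $n=1$, then it is the full corner $p(B\rtimes_\be\sO_n)p$ of
$B\rtimes_\be\sO_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{P:embed}, the relations \eqref{eq:v} and Lemma \ref{L:env}, the
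envelope is $\sC=\ca(j(A),v_1,\dots,v_n)$. Clearly $\sC\subseteq p\sD_Jp$. We also
have $pBp\subseteq\sC$, since
\[
p[a,k]p=(v_1^k)^*j(a)v_1^k .
\]
The algebra $\sD_J$ is densely spanned by the elements
\[
x=(w_\mu bp)\,p\,(pcw_\nu^*),\qquad b,c\in B.
\]
The outer factors lie in $\sD_J$, so $p$ is full in $\sD_J$. By \eqref{eq:w},
\[
pxp=\big(p\be^{|\mu|}(b)p\big)\,v_\mu v_\nu^*\,\big(p\be^{|\nu|}(c)p\big)\in\sC .
\]
This proves item (1), and with it item (2) when $J=B$.

If $n=1$, then $w_1$ is unitary, so $\sD_B$ is densely spanned by the elements
$bw_1^k$ and their adjoints. As $p(bw_1^k)p=(pbp)v_1^k$, we get $p\sD_Bp=\sC$.
Finally, the elements $(pw_1^k)^*p(pw_1^k)=\be^{-k}(p)$ form an approximate unit of
$\sD_B$, so $p$ is full in $\sD_B$.
\end{proof}

The condition $J=B$ can be read off from the original system. By item (3) below, it
holds when $\al$ is unital, when $A$ is simple, and more generally when $\al(1)$ is
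full in $A$.

\begin{proposition}\label{P:full}
The following are equivalent:
\begin{enumerate}
\item $J=B$;
\item $p\in\be(J)$;
\item for some $k\geq0$, the ideal of $A$ generated by $\al^{k+1}(1)$ contains
$\al^k(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $\be^{-1}(J)\subseteq J$, so $J$
contains the approximate unit $\be^{-k}(p)$ and (1) holds.

Now $\be(J)$ is the ideal generated by $\be(p)$, and for every $k$ we have
$p=[\al^k(1),k]$ and $\be(p)=[\al^{k+1}(1),k]$. Hence (3) implies (2). If (2) holds,
then $p$ is at distance less than $1$ from a finite sum
$\sum_r[a_r,k]\be(p)[c_r,k]$. After passing to a later stage we may assume that
\[
\Big\Vert\al^k(1)-\sum_r a_r\al^{k+1}(1)c_r\Big\Vert<1 .
\]
A projection at distance less than $1$ from an ideal belongs to it, so (3) holds.
\end{proof}

\subsection{The Semicrossed Products $A\times_\al^t\sT_n^+$ and
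$A_{\textup{nd}}\times_\al\sT_n^+$}\label{Ss:other}

The algebra $A\times_\al^t\sT_n^+$ of \cite[Definition 3.17]{KP} is universal for
all triples, with $\pi$ possibly degenerate. It is generated by the operators
$\pi(a)\otimes I$ and $S^{|\mu|}\otimes T_\mu$. We write $A^1$ for $A$ with a new
unit adjoined, and $\al^1$ for the unital extension of $\al$; likewise for
$(B^1,\be^1)$.

\begin{corollary}\label{C:deg}
The $\ca$-envelope of $A\times_\al^t\sT_n^+$ is $B^1\rtimes_{\be^1}\sO_n$.
\end{corollary}

\begin{proof}
Representations of $A$ correspond to unital representations of $A^1$. Hence
$A\times_\al^t\sT_n^+=(A^1)_{\textup{nd}}\times_{\al^1}^t\sT_n^+$. The direct limit
of the unital system $(A^1,\al^1)$ is $(B^1,\be^1)$, and Theorem \ref{T:main}
applies with $p=1$.
\end{proof}

\begin{remark}
This recovers \cite[Theorem 3.19]{KP}. If $B$ has no unit, then $B^1$ embeds in the
multiplier algebra $\sM(B)$, and $B^1\rtimes_{\be^1}\sO_n$ is the subalgebra
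$\ca(B,w_1,\dots,w_n)$ of $\sM(B)\rtimes_\be\sO_n$, as stated there. If $B$ has a
unit, the corollary gives $(B\rtimes_\be\sO_n)\oplus\sO_n$, where the second summand
comes from $\pi=0$. In that case \cite{KP} takes $\pi$ to be unital, and with this
convention the statement is Theorem \ref{T:main} for $p=1$.
\end{remark}

Stacey's crossed product $A\times_\al^n\bbN$ \cite{Sta93} is the universal
$\ca$-algebra generated by a unital representation $\pi$ of $A$ and a Toeplitz-Cuntz
family such that $\pi(\al(a))=\sum_iT_i\pi(a)T_i^*$. The closed subalgebra generated
by $\pi(A)$ and the $T_i$ is $A_{\textup{nd}}\times_\al\sT_n^+$.

\begin{corollary}\label{C:sta}
For every $\al$, unital or not,
$\cenv(A_{\textup{nd}}\times_\al\sT_n^+)=A\times_\al^n\bbN$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:env} with $A_0=\pi(A)$ and $e=\pi(\al(1))$.
\end{proof}

\subsection{Counterexample}\label{Ss:counter}

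Nothing in this subsection is needed for the results above. We first show that the
hypothesis in Theorem \ref{T:main}(2) is necessary.

\begin{proposition}\label{P:sharp}
If $n\geq2$ and $J\neq B$, then $p(B\rtimes_\be\sO_n)p$ is strictly larger than the
$\ca$-algebra $p\sD_Jp$ generated by $\tsp$.
\end{proposition}

\begin{proof}
Let $E\colon B\rtimes_\be\bbZ\to B$ be the canonical conditional expectation and
$Q\colon B\to B/\be(J)$ the quotient map. Consider the contraction
$\Psi=(Q\circ E)\otimes\id$ on $(B\rtimes_\be\bbZ)\otimes\sO_n$. For $b\in J$, it
annihilates
\[
w_\mu bw_\nu^*=\be^{|\mu|}(b)U^{|\mu|-|\nu|}\otimes s_\mu s_\nu^*
\]
unless both words are empty. Hence $\Psi(\sD_J)\subseteq(B/\be(J))\otimes1$. On the
other hand, $p\otimes s_1s_2^*=w_1\be^{-1}(p)w_2^*$ lies in
$p(B\rtimes_\be\sO_n)p$. Its image is $Q(p)\otimes s_1s_2^*$, and $Q(p)\neq0$ by
Proposition \ref{P:full}. So it does not lie in $\sD_J$.
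\end{proof}

This leaves open the possibility that the envelope is isomorphic to a corner in some
other way. To exclude that, call a projection $f\neq0$ in a $\ca$-algebra $\sD$
\emph{minimal} if $f\sD f=\bbC f$. In that case the ideal generated by $f$ is
isomorphic to the algebra of compact operators on the Hilbert space $\sD f$.

\begin{lemma}\label{L:min}
Let $n\geq2$ and let $\be$ be any automorphism of any $\ca$-algebra $B$. Then
$B\rtimes_\be\sO_n$ has no minimal projection.
\end{lemma}

\begin{proof}
Suppose that $f$ is one, and let $\sI$ be the ideal it generates. The gauge action
of $\sO_n$ induces an action $\ga$ of $\bbT$ on $B\rtimes_\be\sO_n$, which
multiplies $w_\mu bw_\nu^*$ by $z^{|\mu|-|\nu|}$. Averaging over $\bbT$ shows that
its fixed point algebra is
\[
\overline{\spn}\{b\otimes s_\mu s_\nu^*: b\in B,\ |\mu|=|\nu|\}
=B\otimes M_{n^\infty},
\]
where $M_{n^\infty}$ is the infinite tensor product of copies of $M_n$.

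For $z$ near $1$ we have $\nor{\ga_z(f)-f}<1$, so $\ga_z(f)$ is equivalent to $f$
and $\ga_z(\sI)\subseteq\sI$. Such $z$ generate $\bbT$, so $\sI$ is invariant.
Therefore the ideal $\sI\cap(B\otimes M_{n^\infty})$ of $B\otimes M_{n^\infty}$
contains $\int_\bbT\ga_z(f)\,dz\neq0$. As a non-zero $\ca$-algebra of compact
operators, this ideal has a minimal projection $e$, which is then minimal in
$B\otimes M_{n^\infty}$.

Let $\theta_k$ embed $M_n$ as the $k$-th tensor factor of $1\otimes M_{n^\infty}$.
The formula $e\theta_k(x)e=\varphi_k(x)e$ defines states $\varphi_k$ of $M_n$. Since
$\nor{e\theta_k(x)-\theta_k(x)e}\to0$ for each $x$, any cluster point of
$(\varphi_k)$ is a character of $M_n$. This is impossible for $n\geq2$.
\end{proof}

\begin{example}\label{E:shift}
Let $n\geq2$, let $A$ be the $\ca$-algebra of convergent sequences, and let
\[
\al(a_0,a_1,\dots)=(0,a_0,a_1,\dots).
\]
Then $B$ consists of the sequences on $\bbZ$ that vanish at $-\infty$ and converge
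at $+\infty$, and $\be$ is the forward shift. The projection $p$ is the indicator
function of $\{m\geq0\}$, and $J$ consists of the sequences supported there.

Let $q=p-\be(p)$ be the indicator function of $\{0\}$. Since $q\be(J)=0$, relation
\eqref{eq:w} gives $q\,w_\mu bw_\nu^*\,q=0$ for $b\in J$ unless both words are
empty, while $qbq=b(0)q$. By Theorem \ref{T:main}, $q$ is a minimal projection of
$\cenv(\tsp)=p\sD_Jp$.

A minimal projection of a hereditary subalgebra is minimal in the ambient algebra.
By Lemma \ref{L:min}, $\cenv(\tsp)$ is therefore not isomorphic to a corner, nor to
any hereditary subalgebra, of a twisted crossed product by an automorphism. In
particular \cite[Theorem 3.22]{KP} fails for this system.
\end{example}

\begin{remark}
The envelope in Example \ref{E:shift} is the Toeplitz-Cuntz algebra $\sT_n$. Indeed,
the $v_i$ form a Toeplitz-Cuntz family with defect $q\neq0$, and the projections
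$\be^k(p)=\sum_{|\mu|=k}v_\mu v_\mu^*$ generate $j(A)$.

The example also locates the gap in the proof of \cite[Theorem 3.22]{KP}. There the
compressions by $p$ of the generators of $B\rtimes_\be\sO_n$ are taken to generate
the corner. Here the corner contains $q\otimes s_1s_2^*=(qw_1)(qw_2)^*$, although
$p(qw_i)p=0$ for every $i$.
\end{remark}

\section*{Index}

\noindent $(B,\be)$, $[a,k]$, $j$, $p$, $J$: \dotfill Subsection \ref{Ss:limit}

\noindent $B\rtimes_\be\sO_n$, $w_i$, $\sD_J$: \dotfill Subsection \ref{Ss:twisted}

\noindent $\tsp$, $v_i$, $\Phi$: \dotfill Subsection \ref{Ss:tsp}

\noindent $A\times_\al^t\sT_n^+$, $A_{\textup{nd}}\times_\al\sT_n^+$,
$A\times_\al^n\bbN$: \dotfill Subsection \ref{Ss:other}

\end{document}
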